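\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\ro}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\restriction}
\newcommand{\fr}{{}^\frown}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{Cof}
\DeclareMathOperator{\otp}{ot}
\DeclareMathOperator{\ran}{ran}

\title{Inaccessible $\omega$-Strongly Measurable Cardinals}
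\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We force a strongly inaccessible cardinal to be $\omega$-strongly measurable in $\HOD$. Starting from two supercompact cardinals, we obtain an inaccessible cardinal whose $\omega$-club filter measures every ordinal definable set. A version of the forcing leaves any prescribed initial segment of the universe unchanged. Consequently, the $\HOD$ hypothesis is compatible with an inaccessible $\omega$-strongly measurable cardinal that has local large cardinals below it and extendible cardinals above it.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Jensen and Silver, either the constructible universe $L$ is a close approximation of $V$, or every uncountable cardinal is an indiscernible for $L$. Woodin \cite{Woodin} discovered that large cardinals impose a similar alternative on $\HOD$, the class of hereditarily ordinal definable sets. The following notion takes the place of indiscernibility.

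\begin{definition}
An uncountable regular cardinal $\kappa$ is \emph{$\omega$-strongly measurable in $\HOD$} if there is $\eta<\kappa$ with $(2^\eta)^{\HOD}<\kappa$ such that $\HOD$ contains no partition of $\kappa\cap\cof(\omega)$ into $\eta$ sets which are all stationary in $V$.
\end{definition}

Woodin proved his dichotomy from an extendible cardinal. We quote Goldberg's version.

\begin{theorem}[\cite{Goldberg}]\label{thm:dichotomy}
If $\delta$ is strongly compact, then exactly one of the following holds.
\begin{enumerate}
\item No regular cardinal above $\delta$ is $\omega$-strongly measurable in $\HOD$.
\item Every sufficiently large regular cardinal is $\omega$-strongly measurable in $\HOD$.
\end{enumerate}
\end{theorem}

The \emph{$\HOD$ hypothesis} says that a proper class of regular cardinals are not $\omega$-strongly measurable in $\HOD$. The \emph{$\HOD$ conjecture} says that this is provable from a supercompact cardinal. One way to test the conjecture is to ask how many $\omega$-strongly measurable cardinals there can be, and another is to ask how large they can be.

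The first question has seen much progress. Woodin \cite{Woodin} obtained an $\omega$-strongly measurable successor of a singular cardinal from $I_0$. Ben-Neria and Hayut \cite{BNH} forced all successors of regular cardinals to have the property, and Aksornthong, Gappo, Holland and Sargsyan \cite{AGHS} studied it in $\po_{\max}$ extensions. Blue, Larson and Sargsyan \cite{BLS} forced over a Nairian model, an inner model of a model of determinacy, to obtain a model of $\ZFC$ in which every uncountable regular cardinal is $\omega$-strongly measurable. Their model has no Woodin cardinals. From large cardinals that contradict the Axiom of Choice, Aguilera, Bagaria and L\"ucke \cite{ABL} obtained a failure of the $\HOD$ hypothesis in the presence of an extendible cardinal.

Less is known about the second question. Goldberg, Osinski and Poveda \cite{GOP} showed that, under the $\HOD$ hypothesis, the first supercompact cardinal can carry a club of cardinals that are regular in $\HOD$. They asked whether it can be $\omega$-strongly measurable. To our knowledge, no forcing over a model of $\ZFC$ was known to make even an inaccessible cardinal $\omega$-strongly measurable. The purpose of this paper is to provide one.

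\begin{theorem}\label{thm:main}
Assume $\GCH$, and suppose that $\kappa$ is supercompact and that there is a supercompact cardinal above $\kappa$. Then there is a set generic extension in which $\kappa$ is strongly inaccessible, and every ordinal definable subset of $\kappa$ either contains or is disjoint from an $\omega$-club. In particular, $\kappa$ is $\omega$-strongly measurable in $\HOD$.
\end{theorem}

If we allow a bounded number of measures instead of a single one, we can also control where the forcing begins.

\begin{theorem}\label{thm:mu}
Under the same assumptions, let $\mu<\kappa$ be an infinite regular cardinal. Then there is a set generic extension with no new subsets of $\mu$, in which $\kappa$ is strongly inaccessible and every family of pairwise disjoint, ordinal definable, stationary subsets of $\kappa\cap\cof(\omega)$ has size at most $\mu$.
\end{theorem}

\begin{corollary}\label{cor:HODhyp}
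Assume $\GCH$ and the $\HOD$ hypothesis. Let $\alpha<\kappa<\delta$, where $\kappa$ is supercompact and $\delta$ is extendible. There is a set generic extension with the same $V_\alpha$, in which the $\HOD$ hypothesis holds, $\delta$ is extendible, and $\kappa$ is inaccessible and $\omega$-strongly measurable in $\HOD$.
\end{corollary}

Thus any large cardinal property that is witnessed in $V_\alpha$, such as being Woodin or huge, survives below $\kappa$. By Theorem \ref{thm:dichotomy}, strong compactness cannot survive there. We do not settle the $\HOD$ conjecture. Nor do we answer the question of Goldberg, Osinski and Poveda, since we do not know how to keep $\kappa$ Mahlo.

Let us explain what is new at an inaccessible cardinal. In \cite{BNH}, the club filter on $\lambda^+$ is made to agree on $\HOD$ with the intersection of about $\lambda$ normal measures. This many are used because the Mitchell order increases along a Magidor sequence, so a point of cofinality $\nu$ is approached by points of countable cofinality of $\nu$ different kinds. Below an inaccessible $\kappa$ the cofinalities are unbounded, and the same approach would give $\kappa$ measures. We need singular cardinals of every cofinality below $\kappa$ which are approached, on an $\omega$-club, by points from one fixed small family of kinds.

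We obtain these in two steps. First we use supercompact Radin forcing. Most of its generic object is invisible to $\HOD$, and many different measures on the Radin sequence leave the same visible trace. The use of this forcing to control $\HOD$ is due to Cummings, Friedman and Golshani \cite{CFG}, and it was developed further in \cite{GOP}; see also \cite{GHK}. The indices of the measures with a given trace form a stationary set, which need not contain long closed subsets. In the second step we add such subsets, as in Friedman's property \cite{Friedman}, for one cofinality after another. These posets are not proper, and the main work is to show that their iteration along the Radin club is distributive. At the end we shoot a club through $\kappa$, following \cite{AS} and \cite{BNH}.

\medskip
\emph{Outline of the paper.} In \textbf{section \ref{sec:radin}} we set up the Radin forcing, and in \textbf{section \ref{sec:bounds}} we prove two bounding lemmas for it. In \textbf{section \ref{sec:types}} we choose the stationary sets that guide the construction. The iteration is defined and shown to be distributive in \textbf{section \ref{sec:iteration}}. In \textbf{section \ref{sec:OD}} we analyze the ordinal definable subsets of $\kappa$ and prove the results stated above. The appendix contains a proof of the Prikry property.

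As in \cite{BNH}, $q\geq p$ means that $q$ is stronger than $p$. A poset is ${<}\nu$-distributive if it adds no sequences of ordinals of length less than $\nu$.

\section{Radin forcing with labels}\label{sec:radin}

From now on we assume the hypotheses of Theorem \ref{thm:mu}. For $\beta\leq\kappa$, let $\lambda_\beta$ be the least cardinal $\nu>\beta$ which is $\nu^{++}$-supercompact, and let $\theta_\beta=\lambda_\beta^+$. By reflection, $\lambda_\beta<\kappa$ whenever $\beta<\kappa$. Put $\lambda=\lambda_\kappa$ and $\theta=\theta_\kappa$. Fix a $\lambda^{+3}$-supercompactness embedding $j\colon V\to M$ with critical point $\kappa$, and let $U$ be the normal measure on $\kappa$ derived from $j$. The model $M$ computes $\lambda$ and $\theta$ correctly.

The forcing of this section is the supercompact version of Radin's forcing \cite{Radin,FW,CFG}. Our notation separates the part of a generic point that $\HOD$ may see, its label, from the part that it does not see.

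\begin{definition}
We define points and labels by recursion on inaccessible $\beta\leq\kappa$.
\begin{enumerate}
\item $\Pt_\beta$ is the set of pairs $a=(x_a,v_a)$, where $v_a$ is a label at some $\kappa_a$ with $\lambda_{\kappa_a}<\beta$, and $x_a\subseteq\lambda_\beta$ satisfies $x_a\cap\beta=\kappa_a$ and $\otp(x_a)=\lambda_{\kappa_a}$. Its elements are called \emph{points}.
\item A \emph{label at $\beta$} is a pair $w=(\beta,\la w(\iota)\mid\iota<\ell(w)\ra)$, where $\ell(w)\leq\theta_\beta$ and each $w(\iota)$ is a $\beta$-complete ultrafilter on $\Pt_\beta$. If $i$ is the ultrapower embedding of $w(\iota)$, we require the identity function to represent $(i[\lambda_\beta],w\uhr\iota)$, where $w\uhr\iota=(\beta,\la w(\eta)\mid\eta<\iota\ra)$.
\end{enumerate}
We write $\kappa_w=\beta$, and abbreviate $\ell(v_a)$, $\lambda_{\kappa_a}$, $\theta_{\kappa_a}$ by $\ell(a)$, $\lambda_a$, $\theta_a$.
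\end{definition}

For $0<\zeta<\theta_\beta$, fix a surjection $e\colon\lambda_\beta\to\zeta$ and put $h_\zeta(a)=\otp(e[x_a])$. Let $h_0=0$. Then $h_\zeta(a)<\theta_a$. In the ultrapower by $w(\iota)$, the function $h_\zeta$ represents $\zeta$, and the function $a\mapsto\ell(a)$ represents $\iota$.

We obtain a label $u$ at $\kappa$ of length $\theta$ by setting
\[u(\iota)=\{X\subseteq\Pt_\kappa\mid (j[\lambda],u\uhr\iota)\in j(X)\}.\]
Indeed, suppose that $u\uhr\iota$ is a label. It is then a label in $M$, by the closure of $M$, so $u(\iota)$ is an ultrafilter. The ultrapower by $u(\iota)$ is closed under $\lambda$-sequences, and its factor map into $M$ fixes the ordinals up to $\theta$ and the subsets of $\Pt_\kappa$. Hence the identity function represents the required pair.

Fix a label $w$ at $\beta$. For $a,b\in\Pt_\beta$, write $a\prec b$ if $x_a\subseteq x_b$ and $\lambda_a<\kappa_b$. The increasing enumeration of $x_b$ induces a bijection $\pi_b$ from $\Pt_{\kappa_b}$ onto $\{a\mid a\prec b\}$, which preserves labels. We add a symbol $\infty$ above all points, with label $w$ and with $\pi_\infty$ the identity. We write $h^b_\zeta$ for $h_\zeta\circ\pi_b^{-1}$.

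A set $X\subseteq\Pt_\beta$ is \emph{large below $b$} if $\pi_b^{-1}[X]$ belongs to every measure of $v_b$. It is \emph{positive below $b$} if $\pi_b^{-1}[X]$ belongs to some measure of $v_b$. When $b=\infty$ we just say large or positive. In the ultrapower by $w(\iota)$, the points below $[\mathrm{id}]$ are exactly the $i(a)$ for $a\in\Pt_\beta$. So \L o\'s's theorem gives the following.
\begin{itemize}
\item[(F1)] Each set $\{b\mid a\prec b\}$ is large. If every $X_a$ is large, then so is the diagonal intersection $\{b\mid b\in X_a\text{ for all }a\prec b\}$.
\item[(F2)] $X$ is large below $w(\iota)$-almost every $b$ if and only if $X\in\bigcap_{\eta<\iota}w(\eta)$. It is positive below $w(\iota)$-almost every $b$ if and only if $X\in\bigcup_{\eta<\iota}w(\eta)$.
\item[(F3)] Given sets $X_b\subseteq\{a\mid a\prec b\}$, there is $X$ such that $X_b=\{a\in X\mid a\prec b\}$ for $w(\iota)$-almost every $b$.
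\end{itemize}
Call a set \emph{coherent} if it is large below each of its elements. By applying (F2) $\omega$ times, every set in $\bigcap_{\eta<\iota}w(\eta)$ has a coherent subset in the same filter.

\begin{definition}
A condition in $\ro_w$ is a pair $p=(s,A)$ such that
\begin{itemize}
\item $s$, the \emph{stem}, is a finite $\prec$-chain in $\Pt_\beta$,
\item $A\subseteq\Pt_\beta\setminus s$ consists of points comparable with all members of $s$, and
\item $A$ is large below every $b\in s\cup\{\infty\}$.
\end{itemize}
We let $(s',A')\geq(s,A)$ if $s\subseteq s'\subseteq s\cup A$ and $A'\subseteq A$. The extension is \emph{direct}, written $\geq^*$, if $s'=s$. We put $\ro=\ro_u$.
\end{definition}

The \emph{block} of $b\in s\cup\{\infty\}$ is the set of points below $b$ and above all earlier members of $s$. If $a\in A$ and $A$ is large below $a$, then $p\fr a$ is the weakest extension of $p$ with stem $s\cup\{a\}$.

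The \emph{lower part} of a condition is what remains after deleting the top block from $A$. If $r$ is a lower part, $r\fr B$ denotes the condition with top block $B$, and $r\fr(a,B)$ denotes the lower part obtained by appending the point $a$ with block $B$. There are $\lambda_\beta$ lower parts, and fewer than $\beta$ of them end with any given point. We may therefore index diagonal intersections by lower parts.

\begin{lemma}\label{lem:basic}
Let $w$ be a label at $\beta$, and let $p=(s,A)\in\ro_w$.
\begin{enumerate}
\item $\ro_w$ has size at most $\theta_\beta$ and is $\theta_\beta$-c.c.
\item The cone above $p$ is isomorphic to the product, over $b\in s\cup\{\infty\}$, of the cones of $\ro_{v_b}$ above $(\emptyset,\pi_b^{-1}[A_b])$. Here $A_b$ is the part of $A$ in the block of $b$.
\item (The Prikry property.) Every statement of the forcing language is decided by a direct extension of $p$.
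\item Let $c\in s$. The part of the forcing above $c$ adds no subsets of $\theta_c$. If $\dot\alpha$ names an ordinal below $\theta_c$, then there are $\zeta<\theta_c$ and a direct extension of $p$, differing from $p$ only above $c$, which forces $\dot\alpha<\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\lambda_\beta$ stems, and conditions with the same stem are compatible. This gives (1). Part (2) is immediate from the definitions, and (3) is proved in the appendix.

For (4), the direct extension order above $c$ is $\theta_c^+$-closed, which together with (3) gives the first assertion. For each condition $r$ of the part below $c$ and each $\xi<\theta_c$, decide by a direct extension of the upper part whether $r$ forces $\dot\alpha=\xi$. Take a common direct extension. It reduces $\dot\alpha$ to a name for the part below $c$, which is $\theta_c$-c.c.
\end{proof}

Let $G\subseteq\ro$ be generic. Let $\Gamma$ be the union of the stems in $G$, and let $C=\{\kappa_a\mid a\in\Gamma\}$. The usual density arguments show that $C$ is a club in $\kappa$. They also show the following, for $X\in V$ and $b\in\Gamma\cup\{\infty\}$ with $\ell(b)>0$.
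\begin{itemize}
\item[(G1)] If $X$ is large below $b$, then a final segment of the points of $\Gamma$ below $b$ lies in $X$.
\item[(G2)] If $X$ is positive below $b$, then $\kappa_a$ is unbounded in $\kappa_b$ as $a$ ranges over the points of $\Gamma\cap X$ below $b$.
\end{itemize}
If $\ell(b)=0$, a direct extension empties the block of $b$. So the points with $\ell(b)=0$ correspond exactly to the non-limit elements of $C$. For such $b$, Lemma \ref{lem:basic} shows that $\kappa_b$ is inaccessible and $\theta_b$ is regular in $V[G]$.

\section{Two bounding lemmas}\label{sec:bounds}

We show that two kinds of objects in $V[G]$ are controlled by a single ordinal of the ground model. This will later reduce infinitely many requirements on a chain of models to one.

\begin{lemma}\label{lem:bound1}
Let $p=(s,A)\in\ro$, and let $b\in s\cup\{\infty\}$ with $\ell(b)>0$. Let $\dot f$ name a function with $\dot f(\gamma)<\theta_\gamma$ for all $\gamma\in C$. Then there are $\zeta<\theta_b$ and $p^*\geq^*p$, which agrees with $p$ on the blocks preceding that of $b$, such that $p^*$ forces
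\[\dot f(\kappa_a)<h^b_\zeta(a)\]
for every $a\in\Gamma$ in the block of $b$ with $\ell(a)=0$.
\end{lemma}

\begin{proof}
Consider the points $a$ in the block of $b$ for which $p\fr a$ is defined. For each of them, Lemma \ref{lem:basic}(4) gives $g(a)<\theta_a$ and a direct extension $p_a$ of $p\fr a$, changed only above $a$, which forces $\dot f(\kappa_a)<g(a)$.

Take the diagonal intersection of the sets of the $p_a$ in the block of $b$. In the higher blocks take their ordinary intersection, which is possible because there are only $\lambda_b$ points $a$. We obtain $p'\geq^*p$ such that every extension of $p'$ with $a$ in its stem extends $p_a$.

In the ultrapower by $v_b(0)$, the function $g\circ\pi_b$ represents an ordinal below $\theta_b$. Let $\zeta<\theta_b$ be larger than this ordinal. The other measures of $v_b$ concentrate on points with $\ell(a)>0$. Hence $\{a\mid\ell(a)>0\text{ or }g(a)<h^b_\zeta(a)\}$ is large below $b$. Shrink the block of $b$ to this set.
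\end{proof}

\begin{lemma}\label{lem:bound2}
Let $p\in\ro$, and let $\dot\alpha$ name an ordinal below $\kappa$. Then there are $\zeta<\theta$ and $p^*\geq^*p$, differing from $p$ only in the top block, such that $p^*$ forces $\dot\alpha<\kappa_a$ for every $a\in\Gamma$ in the top block with $\ell(a)\geq h_\zeta(a)$.
\end{lemma}

\begin{proof}
Let $E$ be the set of lower parts $r$ for which some $r\fr A_r\in\ro$ decides $\dot\alpha$, and let $\alpha(r)$ be the value decided. The posets $\ro_{u\uhr\iota}$ all have the same lower parts as $\ro$. For $\iota<\theta$, let $\Bad_\iota$ be the set of $r$ for which there is a condition $r\fr B\in\ro_{u\uhr\iota}$ that has no extension with lower part in $E$.

The sets $\Bad_\iota$ decrease with $\iota$, and there are only $\lambda$ lower parts. So there is $\zeta<\theta$ such that $\Bad_\iota$ has a constant value $\Bad$ for $\iota\geq\zeta$. The set $\Bad$ is disjoint from $E$. It is closed under strengthening a lower part without changing its last point.

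We claim that $\Bad$ is empty. Let $r\in\Bad$ and $\eta<\theta$. Pick $\iota>\max(\eta,\zeta)$ and a witness $B$ for $r\in\Bad_\iota$. For $u(\eta)$-almost every $a$, the point $a$ can be added to $r\fr B$, and the resulting lower part is again in $\Bad_\iota=\Bad$. Therefore
\[B_r=\{a\mid r\fr(a,B')\in\Bad\text{ for some }B'\}\]
is large. Let $B^*$ be the diagonal intersection of the sets $B_r$ for $r\in\Bad$.

Suppose that $r\in\Bad$. In $\ro$, extend $r$ followed by the part of $B^*$ above $r$ to a condition that decides $\dot\alpha$. Its lower part belongs to $E$, and it has the form
\[r'\fr(a_1,B_1)\fr\cdots\fr(a_n,B_n),\]
where $r'$ strengthens $r$ and has the same last point. We have $r'\in\Bad$ and $a_1,\dots,a_n\in B^*$. So we can shrink $B_1,\dots,B_n$ in turn while staying in $\Bad$. The result is still in $E$, which is a contradiction. This proves the claim.

Thus, for $\iota\geq\zeta$, the conditions with lower part in $E$ are dense in $\ro_{u\uhr\iota}$. By \L o\'s's theorem and (F1), we can shrink the top block of $p$ so that each of its points $a$ has the following properties.
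\begin{itemize}
\item If $r\in E$ is below $a$, then $a\in A_r$ and $\alpha(r)<\kappa_a$.
\item If $\ell(a)\geq h_\zeta(a)$, then the conditions with lower part in $E$ are dense in the copy of $\ro_{v_a}$ below $a$.
\end{itemize}
Call the result $p^*$. Suppose that $p^*\in G$, and that $a\in\Gamma$ lies in the top block and satisfies $\ell(a)\geq h_\zeta(a)$. By the second property, some $q\geq p^*$ in $G$ has $a$ in its stem, and the part of $q$ below $a$ has a lower part $r\in E$. By the first property, $q\geq r\fr A_r$ and $\dot\alpha^G=\alpha(r)<\kappa_a$.
\end{proof}

\begin{corollary}\label{cor:inacc}
$\kappa$ is strongly inaccessible in $V[G]$.
\end{corollary}

\begin{proof}
Given fewer than $\kappa$ names for ordinals below $\kappa$, we can combine the conditions from Lemma \ref{lem:bound2} and find one $\zeta<\theta$ that works for all of them. The set $\{a\mid\ell(a)=h_\zeta(a)\}$ belongs to $u(\zeta)$, so it meets the top block of $\Gamma$ by (G2). Hence the ordinals are bounded, and $\kappa$ is regular. It is a limit of inaccessible cardinals of $V[G]$.
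\end{proof}

\section{Types and patterns}\label{sec:types}

In this section we work in $V$. The \emph{type} of an index $\iota<\theta$ is the ultrafilter
\[t_\iota=\{Y\subseteq V_\kappa\mid u\uhr\iota\in j(Y)\}.\]
It is the projection of $u(\iota)$ to labels. There are at most $\kappa^{++}$ types, and $\kappa^{++}<\lambda$.

For a label $w$ at $\beta$, let $F_w$ be the filter of sets $Y\subseteq V_\beta$ such that $\{a\mid v_a\in Y\}$ belongs to every measure of $w$. Thus $F_{u\uhr\iota}=\bigcap_{\eta<\iota}t_\eta$. Since $V_\kappa$ has only $\kappa^+$ subsets, we may fix $\iota_0$ with $0<\iota_0<\theta$ such that
\begin{equation}\label{eq:stable}
F_{u\uhr\iota}=F_u\quad\text{for all }\iota\geq\iota_0.
\end{equation}

\begin{definition}
A \emph{pattern} is a pair $(\rho,T)$, where $\rho$ is an infinite regular cardinal and $T\subseteq(\rho+1)\cap\cof(\omega)$. Let $X$ be a subset of some $\theta_\beta>\rho$. We say that $X$ \emph{copies} the pattern at $\alpha<\theta_\beta$ if there is an increasing continuous map $\pi\colon\rho+1\to\alpha+1$ with $\pi(\rho)=\alpha$ and $\pi[T]\subseteq X$. We write $(\rho,T)\lhd X$ if this happens for stationarily many $\alpha<\theta_\beta$.

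The \emph{basic pattern} is $(\mu,T_*)$, where $T_*=(\mu+1)\cap\cof(\omega)$. If $\mu=\omega$, then $T_*=\{\omega\}$.
\end{definition}

We need a set $S$ of indices with few types, together with patterns below $\kappa$ that are copied both by $S$ and by each other. We also need $S\subseteq j(\vec T)(\kappa)$, where $\vec T$ is the sequence of patterns, although $\vec T$ is chosen after $S$. The second large cardinal is used to arrange this.

\begin{lemma}\label{lem:patterns}
There are a set $S\subseteq\theta\cap\cof(\omega)$, a sequence $\vec T=\la T_\beta\mid\beta<\kappa\ra$ with $T_\beta\subseteq\theta_\beta\cap\cof(\omega)$, and a set $Z\in U$ of inaccessible cardinals above $\mu$, with the following properties. Write $T_\kappa=j(\vec T)(\kappa)$.
\begin{enumerate}
\item The members of $S$ have at most $\mu$ types. If $\mu=\omega$, they all have the same type.
\item $S\subseteq T_\kappa$.
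\item $(\mu,T_*)\lhd S$, and $(\mu,T_*)\lhd T_\beta$ for all $\beta\in Z$.
\item $(\theta_\delta,T_\delta)\lhd S$ and $(\theta_\delta,T_\delta)\lhd T_\beta$ for all $\delta<\beta$ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu<\beta<\kappa$. Since $\lambda_\beta$ is $2^{\theta_\beta}$-supercompact, there is a $\lambda_\beta$-complete ultrafilter $\D^*_\beta$ on $\theta_\beta$ which contains all clubs and the set $\theta_\beta\cap\cof(\mu)$. For each $\alpha<\theta_\beta$ of cofinality $\mu$, fix an increasing continuous $\pi^\beta_\alpha\colon\mu+1\to\alpha+1$ with last value $\alpha$. Define a filter
\[\D_\beta=\bigl\{X\subseteq\theta_\beta\bigm|\{\alpha\mid\pi^\beta_\alpha[T_*]\subseteq X\}\in\D^*_\beta\bigr\}.\]
Applying $j$ and evaluating at $\kappa$, we get corresponding objects $\D^*_\kappa$, $\pi^\kappa_\alpha$ and $\D_\kappa$. They have the same properties in $V$, by the closure of $M$. For every $\beta\leq\kappa$ above $\mu$ and every $X\in\D_\beta$, we have $(\mu,T_*)\lhd X$.

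Since $\D^*_\kappa$ is $\lambda$-complete, there are types $t^\xi$, for $\xi\in T_*$, such that for $\D^*_\kappa$-almost every $\alpha$ and all $\xi\in T_*$, the index $\pi^\kappa_\alpha(\xi)$ has type $t^\xi$. Let $S$ be the set of $\iota\in\theta\cap\cof(\omega)$ whose type is one of the $t^\xi$. Then (1) holds and $S\in\D_\kappa$. Moreover, every $X\in\D_\kappa$ contains an index of each type $t^\xi$.

We claim that for $U$-almost every $\delta$ there is $T\in\D_\delta$, consisting of ordinals of countable cofinality, with $(\theta_\delta,T)\lhd S$. Suppose not. By intersecting $\kappa$ clubs, we get a club $E\subseteq\theta$ such that, for $U$-almost every $\delta$, the set $S$ copies no such pattern at a point of $E$. Define $\pi(\xi)=\sup\{j(\eta)+1\mid\eta<\xi\}$ for $\xi\leq\theta$. Then $\pi\in M$ and $\pi(\theta)\in j(E)$. Also $\pi[S]\subseteq j(S)$, because $j$ is continuous at ordinals of countable cofinality. So in $M$, the set $j(S)$ copies $(\theta,S)$ at a point of $j(E)$. As $S\in\D_\kappa$, this is a contradiction.

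Choose such a set $T_\delta$ when there is one, and let $T_\delta=\emptyset$ otherwise. Then $T_\kappa\in\D_\kappa$. Whether $\iota\in T_\kappa$ depends only on the type of $\iota$, since
\[\iota\in T_\kappa\iff\{v\mid\ell(v)\in T_{\kappa_v}\}\in t_\iota.\]
The set $T_\kappa$ contains an index of each type $t^\xi$, so (2) follows.

For $U$-almost every $\delta$ we now have $(\theta_\delta,T_\delta)\lhd T_\kappa$, and $M$ agrees. Hence $(\theta_\delta,T_\delta)\lhd T_\beta$ for $U$-almost every $\beta$. A diagonal intersection gives $Z$.
\end{proof}

Call a label $w$ at $\beta$ \emph{adapted} if either $\ell(w)=0$, or
\begin{equation}\label{eq:adapted}
\{a\mid h_\zeta(a)\in T_{\kappa_a}\}\in w(0)\quad\text{for every }\zeta\in T_\beta.
\end{equation}
By the definition of $T_\kappa$, the label $u$ is adapted, and each $u\uhr\iota$ is adapted in $M$. So the set $A_0$ of points $a$ with $\kappa_a\in Z$ and $v_a$ adapted is large. \emph{From now on we force with $\ro$ above $(\emptyset,A_0)$.} The direct extension order is then $\mu^+$-closed, so $\ro$ adds no subsets of $\mu$.

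Let $\T=\{t_\iota\mid\iota\in S,\ \iota\geq\iota_0\}$. For $t\in\T$, enumerate $t$ as $\la Y^t_\alpha\mid\alpha<\lambda\ra$, and put
\[A^*_t=\{a\mid v_a\in Y^t_\alpha\text{ for all }\alpha\in x_a\}.\]
Then $A^*_t\in u(\iota)$ whenever $t_\iota=t$. In $V[G]$, let
\[S^*_t=\{\kappa_a\mid a\in\Gamma\cap A^*_t\},\qquad S^*=\bigcup_{t\in\T}S^*_t.\]
By (G1), for every $Y\in t$, all sufficiently large points of $\Gamma\cap A^*_t$ have their labels in $Y$. Our goal is to make $S^*$ contain an $\omega$-club.

We end this section by translating the relation $\lhd$ into the language of elementary submodels. Fix a sufficiently large regular cardinal $\Omega$. A \emph{$\rho$-chain} is a continuous increasing sequence $\la N_\xi\mid\xi\leq\rho\ra$ of elementary submodels of $H_\Omega$ of size $\rho$, such that $H_\rho\subseteq N_0$ and $\la N_\eta\mid\eta\leq\xi\ra\in N_{\xi+1}$ for all $\xi<\rho$.

\begin{lemma}\label{lem:Vchain}
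Suppose that $\rho<\beta\leq\kappa$, that $X\subseteq\theta_\beta$, and that $(\rho,T)\lhd X$. For every $z\in H_\Omega$ there are a $\rho$-chain with $z\in N_0$ and a club $D\subseteq\rho$ such that $\sup(N_\xi\cap\theta_\beta)\in X$ for all $\xi\in T\cap(D\cup\{\rho\})$.
\end{lemma}

\begin{proof}
Take a continuous chain $\la K_\gamma\mid\gamma<\theta_\beta\ra$ of elementary submodels of $H_\Omega$ of size $\lambda_\beta$. Arrange that $\{z\}\cup H_\rho\cup\lambda_\beta\subseteq K_0$, and that $K_{\gamma+1}$ contains $K_\gamma$ and all $\rho$-sequences from $K_\gamma$. Choose $\alpha$ with $K_\alpha\cap\theta_\beta=\alpha$ at which $X$ copies the pattern, by a map $\pi$.

Since $\cf(\alpha)=\rho$, we can build a $\rho$-chain with $z\in N_0$ such that, for each $\xi<\rho$, the model $N_\xi$ is contained in some $K_\gamma$ with $\gamma<\alpha$, and $\pi(\xi)\in N_{\xi+1}$. The map $\xi\mapsto\sup(N_\xi\cap\theta_\beta)$ is increasing and continuous, and its last value is $\alpha$. If $\rho>\omega$, it agrees with $\pi$ on a club $D$. If $\rho=\omega$, only $\xi=\rho$ matters, and we take $D=\omega$.
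\end{proof}

\section{Adding closed sets along the Radin club}\label{sec:iteration}

Work in $V[G]$. Let $\la a_i\mid i<\kappa\ra$ enumerate in increasing order the points $a\in\Gamma$ with $\ell(a)=0$, and let $\delta_i=\kappa_{a_i}$. Stage $i$ of the iteration adds a long closed set through $T_{\delta_i}$. Every later set $T_{\delta_m}$ copies this pattern, and so does $S$. The closed set will therefore be available for the later stages.

\begin{definition}
Let $\la\po_i,\dot\qo_i\mid i\leq\kappa\ra$ be the following iteration, with full support at every limit stage, including $\kappa$. Put $\po_{\kappa+1}=\po_\kappa*\dot\qo_\kappa$.
\begin{enumerate}
\item Let $i<\kappa$. In the extension by $\po_i$, let $\nu_i$ be the $i$-th regular cardinal above $\mu$, counting from $0$. A condition in $\qo_i$ is an increasing continuous map $e\colon\alpha+1\to\theta_{\delta_i}$, where $\alpha<\nu_i$, such that $e(\xi)\in T_{\delta_i}$ whenever $\cf(\xi)=\omega$.
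\item A condition in $\qo_\kappa$ is a closed bounded set $c\subseteq\kappa$ whose limit points of countable cofinality all belong to $S^*$.
\end{enumerate}
Both posets are ordered by end extension and have the empty set as their weakest condition. For a condition in $\qo_i$, $\max e$ denotes its last value.
\end{definition}

For $i<\kappa$, the cardinal $\delta_i$ is inaccessible in $V[G]$, and the earlier $\theta_{\delta_k}$ are bounded below it. Hence we may take $|\po_i|<\delta_i$, and we have $\nu_i<\delta_i$.

Let $\Pi=\prod_{m<\kappa}\theta_{\delta_m}$, computed in $V[G]$. For an elementary submodel $N$ of $H_\Omega^V$, define
\[\chi_N(m)=\sup\{f(m)\mid f\in\Pi\cap N[G]\}\quad(m<\kappa),\qquad\chi_N(\kappa)=\sup(N[G]\cap\kappa).\]
Note that $m$ need not belong to $N[G]$. A \emph{$k$-pattern} is either the basic pattern, or a pattern $(\theta_{\delta_{k'}},T_{\delta_{k'}})$ with $k'<k$. The next lemma is the key to the distributivity of the iteration.

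\begin{lemma}\label{lem:chain}
Let $k<i\leq\kappa$, let $(\rho,T)$ be a $k$-pattern, and let $y\in H_\Omega^{V[G]}$. Then there are $l\in[k,i)$, a $\rho$-chain $\la N_\xi\mid\xi\leq\rho\ra\in V$ with $y,l\in N_0[G]$, and a club $D\subseteq\rho$ in $V$, such that the following hold for every $\xi\in T\cap(D\cup\{\rho\})$.
\begin{enumerate}
\item $\chi_{N_\xi}(m)\in T_{\delta_m}$ for all $m\in[l,i)$.
\item If $i=\kappa$, then $\chi_{N_\xi}(\kappa)\in S^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ is a successor, let $b=a_{i-1}$. If $i<\kappa$ is a limit, let $b$ be the point of $\Gamma$ with $\kappa_b=\sup_{m<i}\delta_m$. If $i=\kappa$, let $b=\infty$.

We argue by density. Fix a name $\dot y$ for $y$. Let $p$ be any condition whose stem contains $a_k$, the point from which the pattern comes (if there is one), and $b$ (unless $b=\infty$). We will find a direct extension of $p$ which yields the conclusion if it belongs to $G$. If $\ell(b)=0$, we take $l=i-1$. Otherwise $l$ is the least $m$ such that $a_m$ lies in the block of $b$.

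Let $X=S$ if $b=\infty$, and $X=T_{\kappa_b}$ otherwise. By Lemma \ref{lem:patterns}, $(\rho,T)\lhd X$ and $X\subseteq T_{\kappa_b}$. Apply Lemma \ref{lem:Vchain}, putting into $N_0$ the objects $p$, $b$, $\dot y$, $\ro$, $\iota_0$ and the sequences of functions $h_\zeta$. Write $\zeta_\xi=\sup(N_\xi\cap\theta_b)$. Call $\xi$ \emph{marked} if $\xi\in T\cap(D\cup\{\rho\})$. Thus $\zeta_\xi\in X$ for marked $\xi$.

The block of $b$ and all higher blocks carry $\rho^+$-complete filters. So any $\rho$ direct extensions of $p$ that change only these blocks have a common direct extension. We use this repeatedly.

\medskip
\noindent\textbf{Case I: $\ell(b)=0$.} For each name in $N_\xi$ for an ordinal below $\theta_b$, Lemma \ref{lem:basic}(4) gives a direct extension of $p$ and a bound, and both can be found in $N_\xi$. A common extension of all these conditions forces $\chi_{N_\xi}(l)=\zeta_\xi$ for all $\xi$. This gives (1).

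\medskip
\noindent\textbf{Case II: $\ell(b)>0$.} Apply Lemma \ref{lem:bound1} inside $N_\xi$ to each name in $N_\xi$ for a member of $\Pi$, viewed as a function on $C$. A common extension of the resulting conditions forces, for all $\xi$ and all $m\in[l,i)$, that
\[\chi_{N_\xi}(m)=\sup\{h^b_\zeta(a_m)\mid\zeta\in N_\xi\cap\theta_b\}.\]
Here $\leq$ comes from the lemma. The inequality $\geq$ holds because, for $\zeta\in N_\xi$, the function $m\mapsto h^b_\zeta(a_m)$ on $[l,i)$ belongs to $N_\xi[G]$.

Since $|N_\xi|<\kappa_b$, \L o\'s's theorem lets us shrink the block of $b$ so that all of its points $a$ satisfy
\begin{equation}\label{eq:cont}
\sup\{h^b_\zeta(a)\mid\zeta\in N_\xi\cap\theta_b\}=h^b_{\zeta_\xi}(a)\quad\text{for all }\xi\leq\rho.
\end{equation}
By \eqref{eq:adapted}, we can also arrange that $h^b_{\zeta_\xi}(a)\in T_{\kappa_a}$ whenever $\xi$ is marked and $\ell(a)=0$. This gives (1).

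\medskip
It remains to obtain (2) when $b=\infty$. Apply Lemma \ref{lem:bound2} inside $N_\xi$ to every name in $N_\xi$ for an ordinal below $\kappa$, and take a common extension. Let $I=(N_\rho\cap\theta)\cup\{\zeta_\xi\mid\xi\leq\rho\}$. Shrink the top block so that each of its points $a$ has the following properties, for all $\zeta\in I$.
\begin{itemize}
\item[(a)] $h_\zeta(a)<h_{\zeta'}(a)$ for every $\zeta'\in I$ above $\zeta$.
\item[(b)] If $\ell(a)>h_\zeta(a)$, then $\{a'\mid\ell(a')=h_\zeta(a')\}$ is positive below $a$.
\item[(c)] If $\ell(a)\leq h_\zeta(a)$, then $\{a'\mid\ell(a')<h_\zeta(a')\}$ is large below $a$.
\item[(d)] If $\xi$ is marked and $\ell(a)=h_{\zeta_\xi}(a)$, then $a\in\bigcup_{t\in\T}A^*_t$.
\end{itemize}
Each requirement holds for $u(\iota)$-almost every $a$, for every $\iota$. For (b) and (c) this is (F2). For (d), the premise fails almost everywhere unless $\iota=\zeta_\xi$, and in that case $t_\iota\in\T$ because $\zeta_\xi\in S\setminus\iota_0$.

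Suppose that the resulting condition is in $G$. For $\zeta\in I$, let $c_\zeta$ be the first point of $\Gamma$ in the top block with $\ell(c_\zeta)\geq h_\zeta(c_\zeta)$. By (b) and (G2), we have $\ell(c_\zeta)=h_\zeta(c_\zeta)$. Together with (a), this also shows that $c_\zeta$ increases strictly with $\zeta$. If $\zeta\in N_\xi$, then $c_\zeta\in N_\xi[G]$. So Lemma \ref{lem:bound2} gives
\[\chi_{N_\xi}(\kappa)=\sup\{\kappa_{c_\zeta}\mid\zeta\in N_\xi\cap\theta\}.\]
This ordinal equals $\kappa_a$ for some $a\in\Gamma$ with $a\preceq c_{\zeta_\xi}$.

For every $\zeta\in N_\xi\cap\theta$, the points $a'$ with $\ell(a')\geq h_\zeta(a')$ are cofinal in $\Gamma$ below $a$. By (c) and (G1), it follows that $\ell(a)>h_\zeta(a)$. Then \eqref{eq:cont} gives $\ell(a)\geq h_{\zeta_\xi}(a)$, and so $a=c_{\zeta_\xi}$. If $\xi$ is marked, (d) now shows that $\kappa_a\in S^*$.
\end{proof}

We write $g_i$ for the generic filter on $\po_i$.

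\begin{proposition}\label{prop:distributive}
For all $i\leq\kappa+1$ and $k<\min(i,\kappa)$, the quotient $\po_i/g_k$ is ${<}\nu_k$-distributive in $V[G][g_k]$.
\end{proposition}

\begin{proof}
We use induction on $i$. The induction hypothesis has three consequences.
\begin{itemize}
\item For $m<i$, the poset $\po_m$ adds no countable sequences. So all the models $V[G][g_m]$ agree about which ordinals have countable cofinality.
\item For $k'<m<i$, the cardinal $\nu_{k'}$ is still the $k'$-th regular cardinal above $\mu$ in $V[G][g_m]$.
\item If $k'+1<i$, then the union $e_{k'}$ of the generic for $\qo_{k'}$ is an increasing continuous cofinal map from $\nu_{k'}$ to $\theta_{\delta_{k'}}$. It takes values in $T_{\delta_{k'}}$ at ordinals of countable cofinality.
\end{itemize}
For the last item, note that the conditions of length at least $\alpha$ are dense for each $\alpha<\nu_{k'}$. This follows by induction on $\alpha$, using distributivity at limit steps.

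Suppose that the proposition fails for $i$ and $k$. The least length at which distributivity fails is regular. So there are $q\in\po_i$, an ordinal $\nu$ and a name $\dot f$ such that $q$ forces $\dot f$ to be a $\nu$-sequence of ordinals outside $V[G][g_k]$. We may assume that either $\nu=\mu$, or $q$ forces $\nu=\nu_{k'}$ for a fixed $k'<k$. Let $(\rho,T)$ be the basic pattern in the first case, and $(\theta_{\delta_{k'}},T_{\delta_{k'}})$ in the second. By the induction hypothesis, $q$ forces that $\dot f\notin V[G][g_l]$ for every $l$ with $k\leq l<\min(i,\kappa)$.

Apply Lemma \ref{lem:chain} with $\min(i,\kappa)$ in place of $i$. Let $y$ code $q$, $\dot f$, the pattern, the iteration and a well-ordering of $\po_i$. We obtain $l$, $\la N_\xi\mid\xi\leq\rho\ra$ and $D$. Let $g_l$ be generic with $q\uhr l\in g_l$, and work in $V[G][g_l]$. We will extend $q$ in $\po_i/g_l$ to a condition that decides all values of $\dot f$, which is a contradiction.

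Let $e\colon\nu+1\to\rho+1$ enumerate $D\cup\{\rho\}$ in the first case, and $(D\cap\ran e_{k'})\cup\{\rho\}$ in the second. Then $e$ is continuous, and
\begin{equation}\label{eq:marked}
e(\xi)\in T\cap(D\cup\{\rho\})\quad\text{whenever }\cf(\xi)=\omega.
\end{equation}
Put $M_\xi=N_{e(\xi)}[G][g_l]$ and $\chi_\xi=\chi_{N_{e(\xi)}}$. The bounded initial segments of $D$ lie in $H_\rho\subseteq N_0$. So $e\uhr(\xi+1)\in M_0$ for every $\xi<\nu$, and $\la\chi_\eta\mid\eta\leq\xi\ra\in M_{\xi+1}$. For $m\in[l,i)$, the sequence $\chi_\xi(m)$ is continuous in $\xi$. It stays below $\theta_{\delta_m}$ if $m<\kappa$, and below $\kappa$ if $m=\kappa$.

Suppose that $r\in M_\xi$ is a condition in $\po_i/g_l$. For $m<\kappa$ we have $|\po_m|<\theta_{\delta_m}$. So the possible values of the ordinals $\max r(m)$ are bounded by a function in $\Pi\cap N_{e(\xi)}[G]$. Hence $\max r(m)<\chi_\xi(m)$ is forced for every $m\in[l,\min(i,\kappa))$. If $i=\kappa+1$ and $r\uhr\kappa$ decides $\max r(\kappa)$, the same inequality holds for $m=\kappa$, because $|\po_l|<\kappa$.

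We construct an increasing sequence $\la q_\xi\mid\xi\leq\nu\ra$, starting with $q_0=q$. Let $q_{\xi+1}$ be the least extension of $q_\xi$ such that
\begin{itemize}
\item $q_{\xi+1}$ decides $\dot f(\xi)$,
\item $q_{\xi+1}\uhr m$ forces $\max q_{\xi+1}(m)>\chi_\xi(m)$ for every $m\in[l,i)$, and
\item if $i=\kappa+1$, then $q_{\xi+1}\uhr\kappa$ decides $\max q_{\xi+1}(\kappa)$.
\end{itemize}
For limit $\xi$, let $q_\xi(m)$ name the union of the earlier $q_\eta(m)$, followed by the ordinal $\chi_\xi(m)$. The construction up to $\xi+1$ is definable from parameters in $M_{\xi+1}$. Hence $q_{\xi+1}\in M_{\xi+1}$, and it is forced that
\[\chi_\xi(m)<\max q_{\xi+1}(m)<\chi_{\xi+1}(m).\]

We check, by induction on $m$, that $q_\xi$ is a condition when $\xi$ is a limit. By the last display, the union of the $q_\eta(m)$ has supremum $\chi_\xi(m)$, and its length has the same cofinality as $\xi$. If $m<\kappa$, this length is less than $\nu_m$, since $\nu_m$ is regular in $V[G][g_m]$ and $\nu<\nu_m$. If $\cf(\xi)>\omega$, there is nothing more to check. If $\cf(\xi)=\omega$, then \eqref{eq:marked} and Lemma \ref{lem:chain} show that $\chi_\xi(m)$ belongs to $T_{\delta_m}$ when $m<\kappa$, and to $S^*$ when $m=\kappa$. The support is full, so $q_\xi$ is a condition.

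The final condition $q_\nu$ decides every value of $\dot f$.
\end{proof}

Let $W=V[G][g_{\kappa+1}]$.

\begin{corollary}\label{cor:W}
The model $W$ has the same subsets of $\mu$ as $V$. In $W$, the cardinal $\kappa$ is strongly inaccessible and $S^*$ contains an $\omega$-club in $\kappa$.
\end{corollary}

\begin{proof}
Neither $\ro$ nor $\po_{\kappa+1}$ adds subsets of $\mu$. The cardinals $\nu_k$ are cofinal in $\kappa$. So every sequence of ordinals in $W$ of length less than $\kappa$ belongs to some $V[G][g_k]$ with $k<\kappa$, and $\kappa$ is inaccessible in each of these models. The generic for $\qo_\kappa$ gives a club whose limit points of countable cofinality lie in $S^*$.
\end{proof}

\section{The ordinal definable subsets of $\kappa$}\label{sec:OD}

We now show that no ordinal definable set of $W$ splits any of the sets $S^*_t$. The first step is to see that ordinal definable information depends only on labels.

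Recall that a poset is \emph{cone homogeneous} if any two conditions have extensions with isomorphic cones. The weakest condition of such a poset decides every statement about ground model parameters. We use the theorem of Dobrinen and Friedman \cite{DF} (see also the appendix of \cite{BNH}) in the following form. A full support iteration is cone homogeneous if each iterand is forced to be cone homogeneous and is defined, in the extension by the earlier stages, from ground model parameters.

\begin{lemma}\label{lem:invariance}
Let $\varphi$ be a statement with ordinal parameters.
\begin{enumerate}
\item In $V[G]$, the weakest condition of $\po_{\kappa+1}$ decides $\varphi$.
\item Suppose that the stems of $p,q\in\ro$ have the same sequence of labels. Then $p$ and $q$ do not force opposite truth values for the statement ``$\po_{\kappa+1}$ forces $\varphi$''.
\end{enumerate}
\end{lemma}

\begin{proof}
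Given two conditions in $\qo_i$, append to both the same ordinal, larger than their maxima. Exchanging these two initial segments is an isomorphism of cones, since it does not change the cofinality of any later limit position. The same argument works for $\qo_\kappa$. This proves (1). It also shows that the statements forced by $\qo_\kappa$ are unaffected by a bounded change of $S^*$.

For (2), represent the cones above $p$ and $q$ as products, as in Lemma \ref{lem:basic}(2). The two products involve the same posets $\ro_v$. By intersecting the corresponding large sets, we get $p^*\geq^*p$ and $q^*\geq^*q$ whose cones are isomorphic to the same product. A generic for this product yields generics $G\ni p^*$ and $G'\ni q^*$ with $V[G]=V[G']$. They have the same club $C$, and the same points in the top block. So they define the same $\po_\kappa$, and their sets $S^*$ differ by a bounded set. Hence $\varphi$ is decided in the same way over both.
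\end{proof}

For labels $v$ and $v'$, write $v<v'$ if $\lambda_{\kappa_v}<\kappa_{v'}$. As in (F1), each filter $F_w$ is closed under diagonal intersections with respect to this order.

\begin{lemma}\label{lem:lift}
Let $w$ be a label with $\ell(w)>0$, and let $B$ be large for $w$. There is $Y\in F_w$ such that every finite increasing sequence of labels from $Y$ is the sequence of labels of the stem of some extension of $(\emptyset,B)$ in $\ro_w$.
\end{lemma}

\begin{proof}
We may assume that $B$ is coherent, so that any finite chain in $B$ is the stem of an extension. We choose chains $c(\sigma)$ in $B$ for certain finite sequences $\sigma$ of labels, starting with $c(\emptyset)=\emptyset$. Given $c(\sigma)$, let $Y_\sigma$ be the set of labels of the points of $B$ above $c(\sigma)$. Then $Y_\sigma\in F_w$. For $v\in Y_\sigma$, let $c(\sigma\fr v)$ be $c(\sigma)$ followed by one such point with label $v$. The diagonal intersection of the sets $Y_\sigma$ is as required.
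\end{proof}

\begin{proposition}\label{prop:measured}
Let $X\subseteq\kappa$ be ordinal definable in $W$, and let $t\in\T$. Then either $S^*_t\cap X$ or $S^*_t\setminus X$ is bounded in $\kappa$.
\end{proposition}

\begin{proof}
Fix a formula $\varphi$ with ordinal parameters that defines $X$, and let $\sigma(\gamma)$ be the statement ``$\po_{\kappa+1}$ forces $\varphi(\gamma)$''. By Lemma \ref{lem:invariance}(1), $\gamma\in X$ if and only if $\sigma(\gamma)$ holds in $V[G]$. Let $p=(s,A)\in\ro$. It is enough to find $p^*\geq^*p$ and $Y\in t$ such that $p^*$ forces $\sigma(\kappa_a)$ to have one fixed truth value for all $a\in\Gamma$ above $s$ with $v_a\in Y$.

Fix $\iota\geq\iota_0$ with $t=t_\iota$. For $t$-almost every label $v$, there is a point $a_v$ above $s$ with label $v$ such that $p\fr a_v$ is defined. By the Prikry property, choose $q_v\geq^*p\fr a_v$ deciding $\sigma(\kappa_v)$. The ultrafilter $t$ is $\kappa$-complete. So on a set in $t$ the decision is constant, and so is the part $r$ of $q_v$ up to the last point of $s$.

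Apply Lemma \ref{lem:lift} to the two remaining blocks of $q_v$. The block of $a_v$ gives a set $Y^-_v\in F_v$, and the top block gives a set $Y^+_v\in F_u$. Let $Y^+\in F_u$ be the diagonal intersection of the sets $Y_v^+$. Let $Y^-\subseteq V_\kappa$ be the value of $j(v\mapsto Y^-_v)$ at $u\uhr\iota$. Then $Y^-\in F_{u\uhr\iota}$, and so $Y^-\in F_u$ by \eqref{eq:stable}. Moreover, $Y^-_v=Y^-\cap V_{\kappa_v}$ for $t$-almost every $v$.

Let $Y\in t$ be a set on which all of these almost-everywhere statements hold. Let $p^*$ have lower part $r$, and let its top block consist of the points of $A$ above $s$ whose labels lie in $Y^-\cap Y^+$.

Suppose towards a contradiction that some $q\geq p^*$ has in its stem a point $a$ above $s$ with $v=v_a\in Y$, and that $q$ decides $\sigma(\kappa_a)$ in the opposite way to $q_v$. We extend $q_v$ in three regions.
\begin{itemize}
\item Below the last point of $s$, the condition $q$ extends $r$. We add the same stem points to $q_v$.
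\item Between $s$ and $a$, the labels of the stem of $q$ lie in $Y^-\cap V_{\kappa_v}=Y^-_v$. We add points with these labels in the block of $a_v$.
\item Above $a$, the labels of the stem of $q$ lie in $Y^+$, and hence in $Y^+_v$. We add points with these labels in the top block.
\end{itemize}
The resulting extension of $q_v$ has the same sequence of labels as $q$. This contradicts Lemma \ref{lem:invariance}(2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:mu}]
Work in $W$. By Corollary \ref{cor:W}, $\kappa$ is inaccessible, there are no new subsets of $\mu$, and $S^*$ contains an $\omega$-club.

Let $X\subseteq\kappa\cap\cof(\omega)$ be ordinal definable and stationary. Then $X\cap S^*$ is unbounded. Since $|\T|\leq\mu<\kappa$, there is $t\in\T$ such that $X\cap S^*_t$ is unbounded. By Proposition \ref{prop:measured}, $X$ contains a final segment of $S^*_t$. Disjoint sets $X$ therefore correspond to different types, so a pairwise disjoint family of such sets has size at most $\mu$. This proves Theorem \ref{thm:mu}. It also shows that $\eta=\mu^+$ witnesses that $\kappa$ is $\omega$-strongly measurable in $\HOD$, because $2^\eta<\kappa$.

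If $\mu=\omega$, then $\T$ has a single element by Lemma \ref{lem:patterns}(1). So every ordinal definable subset of $\kappa$ contains or is disjoint from a final segment of $S^*$. This proves Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HODhyp}]
Apply Theorem \ref{thm:mu} with a regular $\mu\geq|V_\alpha|$. Since $\delta$ is supercompact, we have $\lambda<\delta$ by reflection. So the forcing has size less than $\delta$, and it preserves the extendibility of $\delta$. The $\HOD$ hypothesis is invariant under set forcing \cite{WDR}.
\end{proof}

The proof of Lemma \ref{lem:chain} uses the fact that, below $\kappa$, we force only at points with $\ell(a)=0$. Within each block these points are governed by a single measure. To keep $\kappa$ Mahlo, one would also have to shoot clubs through stationarily many smaller inaccessible cardinals, and these would be governed by $\theta$ different measures. We do not know how to carry this out.

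\begin{question}
Can a Mahlo cardinal, or a measurable cardinal, be made $\omega$-strongly measurable in $\HOD$ by forcing over a model of $\ZFC$ with large cardinals?
\end{question}

\begin{question}
What is the consistency strength of an inaccessible cardinal which is $\omega$-strongly measurable in $\HOD$?
\end{question}

\section{Appendix - The Prikry property}

For completeness we prove Lemma \ref{lem:basic}(3). The argument is the standard one for Radin forcing; see \cite{Radin,FW,Gitik}. We use induction on $\kappa_w$. Let $\sigma$ be a statement of the forcing language of $\ro_w$.

Suppose first that $p=(\emptyset,A)$. If $\ell(w)=0$, then $(\emptyset,\emptyset)$ decides $\sigma$. So assume that $\ell(w)>0$. Say that a lower part $r$ has \emph{colour $0$} if some $r\fr A_r$ forces $\sigma$, and \emph{colour $1$} if some $r\fr A_r$ forces $\neg\sigma$. In either case fix such a set $A_r$. For every lower part $r$ and $n<2$, let $Y_{r,n}$ be the set of points $a$ above $r$ such that $r\fr(a,B_{r,a})$ has colour $n$ for some $B_{r,a}$. By a diagonal intersection, find a large set $A^1\subseteq A$ such that, for every $r$, the points of $A^1$ above $r$ lie in $A_r$ (when it is defined) and avoid each $Y_{r,n}$ that is not positive.

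Take an extension of $(\emptyset,A^1)$ that decides $\sigma$ and has a stem of least length. Say that it forces $\sigma$. If the stem is empty we are done. Otherwise its lower part has the form $r\fr(a,B)$. Then $a\in A^1\cap Y_{r,0}$, so $Y_{r,0}\in w(\iota)$ for some $\iota$.

By (F2) and (F3), there are a coherent set $B^*\in\bigcap_{\eta<\iota}w(\eta)$ of points above $r$, and a set $Y\subseteq Y_{r,0}$ in $w(\iota)$, with the following property. For every $a\in Y$, the set $B^*$ is large below $a$, and its part below $a$ is contained in $B_{r,a}$. Let $Y'$ be the set of points below which $Y$ is positive. It belongs to $w(\eta)$ for all $\eta>\iota$. So the set $A^2$ of points of $A^1\cap(B^*\cup Y\cup Y')$ above $r$ is large. We show that $r\fr A^2$ forces $\sigma$, which contradicts the minimality of the stem.

Let $q\geq r\fr A^2$. Let $b$ be the first point of the stem of $q$ above $r$ that is not in $B^*$, or let $b=\infty$ if there is none. If $b\in Y$, put $a=b$. Otherwise $Y$ is positive below $b$, and we extend $q$ by a point $a\in Y$ in the block of $b$. All stem points between $r$ and $a$ now lie in $B^*$, and $B^*$ is large below each of them and below $a$. So we can shrink the blocks between $r$ and $a$ into $B^*$. Put $r'=r\fr(a,B_{r,a})$. By the choice of $A^1$, the resulting condition extends $r'\fr A_{r'}$, and so it forces $\sigma$. Thus $\sigma$ is forced densely often above $r\fr A^2$.

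Finally, suppose that the stem of $p$ has a last point $c$. Factor the cone above $p$ into a cone of $\ro_{v_c}$, which has size at most $\theta_c$, and the top block, whose direct extension order is $\theta_c^+$-closed. By the case already treated, a single direct extension in the top block decides, for every condition $r$ of the first factor, whether $r$ forces $\sigma$ and whether $r$ forces $\neg\sigma$. This reduces $\sigma$ to a statement about $\ro_{v_c}$, to which the induction hypothesis applies. \qed

\end{document}
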